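\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Color-degree and variable degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang and Wang studied strictly $f$-degenerate transversals of a cover in terms of the degrees of the covered graph. We give conditions that involve only the maximum degree $\Delta$ of the cover itself, which may be far smaller. For an arbitrary vertex-partitioned graph, such a transversal exists if the numbers $\frac12+\frac23+\dots+\frac{f(v)}{f(v)+1}$ sum to at least $\Delta$ on each part. The case $f=1$ is Haxell's theorem. Parts of size $6\Delta/7$ therefore force an acyclic transversal, improving the bound $\Delta$ of Haxell, Szab\'o and Tardos. Parts of size $\Delta/(k-\ln(k+1))$ force a $(k-1)$-degenerate transversal, which is asymptotically optimal in $k$. For covers with bounded $f$, we show that it suffices for $f$ to sum to $(1+o(1))\Delta$ on each part. This is asymptotically optimal in $\Delta$, and it extends the Reed--Sudakov theorem to variable degeneracy.
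\end{abstract}

{\bf Keywords}: Variable degeneracy; Acyclic transversal; Color-degree; DP-coloring; List vertex arboricity

{\bf MSC2020}: 05C15, 05D15, 05D40

\section{Introduction}
Graphs are finite and simple unless stated otherwise. We write $[n]=\{1,\dots,n\}$, and $N(S)$ for the set of vertices with a neighbor in $S$.

Let $f$ assign a nonnegative integer, called its \textbf{value}, to each vertex of a graph $H$. An \textbf{$f$-core} is a nonempty set $C\subseteq V(H)$ such that $|N(v)\cap C|\ge f(v)$ for all $v\in C$. A vertex set is \textbf{strictly $f$-degenerate} if it contains no $f$-core. Equivalently, it can be ordered so that every vertex $v$ has fewer than $f(v)$ earlier neighbors. The constants $f=1$, $f=2$ and $f=k$ give independent sets, forests and $(k-1)$-degenerate graphs. The notion is due to Borodin, Kostochka and Toft \cite{BKT}.

Suppose that $V(H)$ is partitioned into \textbf{parts}. A \textbf{transversal} consists of one vertex from each part. We call $H$ a \textbf{cover} of a graph $G$ if its parts $X_x$, $x\in V(G)$, are independent sets, and the edges between $X_x$ and $X_y$ form a matching, which is empty unless $xy\in E(G)$. The pair $(H,f)$ is then a \textbf{valued cover}. Degrees in $H$ are called \textbf{color-degrees}.

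Lu, Wang and Wang \cite{LWW} introduced strictly $f$-degenerate transversals of covers as a common framework for list coloring, DP-coloring and partitions into degenerate subgraphs. Their main theorem determines when such a transversal exists under the assumption $\sum_{v\in X_x}f(v)\ge\deg_G(x)$ for all $x$. This assumption treats every neighbor of $x$ as a threat to every color of $x$. In general $\Delta(H)\le\Delta(G)$, and the gap can be arbitrarily large.

For $f=1$, there are two fundamental results in terms of $\Delta(H)$: Haxell's theorem for arbitrary partitions, and the theorem of Reed, Loh and Sudakov for covers. Applying them to $k$ copies of $H$ gives $k$-colorable transversals. This says nothing about degeneracy, since bipartite graphs have unbounded degeneracy. We extend both results to variable degeneracy.

Section~\ref{sec:haxell} treats arbitrary partitions by a topological argument, and Section~\ref{sec:cover} treats covers by a probabilistic one. Section~\ref{sec:sharp} gives lower bounds, and Section~\ref{sec:app} gives applications. Section~\ref{sec:open} describes the gaps that remain.

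\section{Haxell type result}\label{sec:haxell}
In this section the partition is arbitrary, and $H$ has maximum degree at most $\Delta$, where $\Delta\ge1$.

\begin{theorem}[Haxell \cite{Haxell}]\label{HAX}
If every part has at least $2\Delta$ vertices, then $H$ has an independent transversal.
\end{theorem}

Haxell, Szab\'o and Tardos \cite{HST} showed that parts of size $\Delta$ force a transversal inducing a forest. Szab\'o and Tardos \cite{ST} studied the part sizes needed for an acyclic transversal, and for a transversal with no copy of a given graph $F$. For $F=K_{k+1}$, Harris and Srinivasan \cite{HS} proved that size $(1+O(k^{-1/2}))\Delta/k$ suffices. Our aim is to exclude all subgraphs of minimum degree $k$ at once.

We need some preliminaries. For a simplicial complex $\K$ containing the empty face, let $\eta(\K)$ be the least $j\ge0$ with $\widetilde H_{j-1}(\K;\mathbb{Q})\ne0$, or $\infty$ if there is none. Thus $\eta(\{\emptyset\})=0$, while a nonempty simplex has $\eta=\infty$. We use the topological Hall theorem in its homological form.

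\begin{theorem}[Aharoni and Haxell \cite{AH}, Meshulam \cite{M1,M2}]\label{HALL}
Let $\K$ be a simplicial complex whose ground set is partitioned into $V_1,\dots,V_n$. Suppose that for every nonempty $I\subseteq[n]$, the subcomplex induced on $\bigcup_{i\in I}V_i$ has $\eta\ge|I|$. Then some transversal is a face of $\K$.
\end{theorem}

Let $U$ be a finite set, and let $\mathcal A$ be a finite family of sets, each meeting $U$. The \textbf{trace} of $C\in\mathcal A$ is $C\cap U$. Let $\K(U,\mathcal A)$ be the complex of all subsets of $U$ that contain no trace. The next lemma is the hypergraph form of Meshulam's deletion inequality \cite{M2}; see also Taylan \cite{Taylan}.

\begin{lemma}\label{MV}
Let $C\in\mathcal A$ have trace $e$, and let $\mathcal A'=\mathcal A\setminus\{C\}$. At least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\eta(\K(U,\mathcal A))\ge\eta(\K(U,\mathcal A'))$;
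\item every member of $\mathcal A'$ meets $U\setminus e$, and $\eta(\K(U,\mathcal A))\ge\eta(\K(U\setminus e,\mathcal A'))+|e|-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\K=\K(U,\mathcal A)$ and $\K'=\K(U,\mathcal A')$. If $e\notin\K'$, then $\K=\K'$ and (i) holds. Otherwise every member of $\mathcal A'$ meets $U\setminus e$, and the link of $e$ in $\K'$ is $\Lambda=\K(U\setminus e,\mathcal A')$. Now $\K'$ is the union of $\K$ and the cone $2^e*\Lambda$, and these intersect in $\partial e*\Lambda$. The Mayer--Vietoris sequence gives exact sequences
\[
\widetilde H_{j-(|e|-1)}(\Lambda)\longrightarrow\widetilde H_j(\K)\longrightarrow\widetilde H_j(\K').
\]
Hence $\eta(\K)\ge\min\{\eta(\K'),\ \eta(\Lambda)+|e|-1\}$.
\end{proof}

Define $\varphi(0)=0$ and
\[
\varphi(k)=\frac12+\frac23+\dots+\frac{k}{k+1}.
\]
Then $\varphi(1)=\frac12$, $\varphi(2)=\frac76$ and $\varphi(k)\ge k-\ln(k+1)$. Our first main result is the following. Its case $f=1$ contains Theorem~\ref{HAX}.

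\begin{theorem}\label{MAIN1}
Let $H$ be a graph with parts $V_1,\dots,V_n$, and let $f$ be a nonnegative integer valued function on $V(H)$. Suppose that there are weights $\nu(v)\ge0$ such that
\[
\sum_{v\in N(u)}\nu(v)\le1\quad\text{for all }u\in V(H),
\qquad
\sum_{v\in V_i}\nu(v)\varphi(f(v))\ge1\quad\text{for all }i\in[n].
\]
Then $H$ has a strictly $f$-degenerate transversal. In particular, it has one if $\sum_{v\in V_i}\varphi(f(v))\ge\Delta$ for all $i$.
\end{theorem}

The proof applies Lemma~\ref{MV} repeatedly, always to a largest trace. Each gain of $|e|-1$ is shared equally among the vertices of $e$. Because of this order, any one forbidden set has few vertices with a small share. A double count then verifies the condition of Theorem~\ref{HALL}.

\begin{lemma}\label{WEIGHT}
Let $\mathcal F$ be a family of nonempty subsets of a finite set $V$, and suppose that $\eta(\K(V,\mathcal F))$ is finite. Then there is a function $y\colon V\to[0,1)$ with $\sum_{v\in V}y(v)\le\eta(\K(V,\mathcal F))$ such that every $w\in V$ lies in a set $C_w\in\mathcal F$ satisfying
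\[
\sum_{u\in S}y(u)\ge\varphi(|S|)\qquad\text{for all }S\subseteq C_w\setminus\{w\}.
\]
\end{lemma}
\begin{proof}
Start with $(U,\mathcal A)=(V,\mathcal F)$. While $\mathcal A\neq\emptyset$, choose $C\in\mathcal A$ whose trace $e$ is largest, and remove $C$ from $\mathcal A$. If alternative (i) of Lemma~\ref{MV} fails, also remove $e$ from $U$. In that case, for each $w\in e$, put $C_w=C$ and give $w$ the \textbf{rank} $r(w)=|e|-1$. Traces only shrink, so ranks are assigned in nonincreasing order.

Put $y(w)=r(w)/(r(w)+1)$. By Lemma~\ref{MV}, the quantity
\[
\eta(\K(U,\mathcal A))+\sum_{w\in V\setminus U}y(w)
\]
never increases. At the end, $\K(U,\emptyset)$ consists of all subsets of $U$ and has finite $\eta$, so $U=\emptyset$. Thus every vertex has a rank, and $\sum_v y(v)\le\eta(\K(V,\mathcal F))$.

Fix $w\in V$ and $j\ge1$. We claim that fewer than $j$ vertices of $C_w\setminus\{w\}$ have rank less than $j$. Suppose otherwise. Since $w$ has the least rank in $C_w$, at least $j+1$ vertices of $C_w$, including $w$, have rank less than $j$. Consider the first step that assigns a rank less than $j$. At its start, $C_w$ is still in $\mathcal A$, and its trace contains these $j+1$ vertices. But the largest trace at that step has at most $j$ vertices, a contradiction.

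Consequently, the $j$th smallest rank in any $S\subseteq C_w\setminus\{w\}$ is at least $j$. Summing over $j\le|S|$ proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN1}]
Let $\K$ be the complex of strictly $f$-degenerate sets. Fix a nonempty $I\subseteq[n]$, let $V=\bigcup_{i\in I}V_i$, and let $\mathcal F$ be the family of $f$-cores contained in $V$. The subcomplex of $\K$ induced on $V$ is $\K(V,\mathcal F)$. By Theorem~\ref{HALL}, it is enough to show that $\eta(\K(V,\mathcal F))\ge|I|$.

We may assume that this number is finite, and take $y$ from Lemma~\ref{WEIGHT}. Each $w\in V$ has at least $f(w)$ neighbors in $C_w$. Hence
\[
|I|\le\sum_{w\in V}\nu(w)\varphi(f(w))
\le\sum_{w\in V}\nu(w)\sum_{u\in N(w)\cap V}y(u)
\le\sum_{u\in V}y(u)\le\eta(\K(V,\mathcal F)).
\]
For the last assertion, take $\nu=1/\Delta$.
\end{proof}

\section{Color-degree type result}\label{sec:cover}
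In a cover, the factor $2$ in Theorem~\ref{HAX} can be removed asymptotically. Reed and Sudakov \cite{RS} proved this for list coloring. The following is a special case of a theorem of Loh and Sudakov; see \cite{GS,KK} for average degree versions.

\begin{theorem}[Loh and Sudakov \cite{LS}]\label{LOH}
Fix $\varepsilon>0$ and $k\ge1$, and let $\Delta$ be sufficiently large. Every cover with maximum degree at most $\Delta$ and parts of size at least $(1+\varepsilon)\Delta/k$ has a $K_{k+1}$-free transversal.
\end{theorem}

Our second main result shows that the same hypothesis gives a $(k-1)$-degenerate transversal, and that $k$ may vary from vertex to vertex.

\begin{theorem}\label{MAIN2}
For every $\varepsilon>0$ and every positive integer $K$, there is $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$. Let $(H,f)$ be a valued cover of a graph $G$ with $\Delta(H)\le\Delta$ and $f\le K$. If
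\[
\sum_{v\in X_x}f(v)\ge(1+\varepsilon)\Delta\qquad\text{for all }x\in V(G),
\]
then $H$ has a strictly $f$-degenerate transversal.
\end{theorem}

We use Hoeffding's inequality, the Lov\'asz Local Lemma (see \cite{AS}), and the following two tools.

\begin{theorem}[Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}]\label{MOM}
Let $Z$ be a bounded function of finitely many independent variables $\omega=(\omega_z)$. Obtain $Z^{(z)}$ by replacing $\omega_z$ with an independent copy, and put $W=\sum_z\E[(Z-Z^{(z)})^2\mid\omega]$. For every positive integer $m$, we have $\E|Z-\E Z|^{2m}\le C_m\E W^m$, where $C_m$ depends only on $m$.
\end{theorem}

\begin{lemma}\label{LLL}
Choose one element uniformly and independently from each of finitely many disjoint sets $A_x$. Let $p(E)$ be the probability that all elements of a set $E$ are chosen. Suppose that $\mathcal E$ is a family of nonempty sets such that, for every $x$,
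\[
\sum_{E\in\mathcal E,\ E\cap A_x\ne\emptyset}2^{|E|}p(E)\le\frac12.
\]
Then some choice contains no member of $\mathcal E$.
\end{lemma}
\begin{proof}
Apply the general Local Lemma with weights $\theta_E=2^{|E|}p(E)$. For each $x$, the product of $1-\theta_E$ over the sets meeting $A_x$ is at least $\frac12$. Each $E$ meets at most $|E|$ of the sets $A_x$, so the condition of the Local Lemma holds.
\end{proof}

The proof of Theorem~\ref{MAIN2} has four steps. We first make $f$ constant on each part. The parts then propose vertices in a bounded number of rounds, in increasing order of value. We show that each proposal is almost uniformly distributed, so that many vertices stay usable. Finally we repair the few parts that failed. The proposals are equalized by extra coin flips, a device familiar from the nibble method \cite{MR} and from online allocation \cite{Alaei}.

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
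We may assume that $\varepsilon\le1$. Define constants
\[
\beta=\frac{\varepsilon}{8},\quad b=\frac{\varepsilon}{2K^2},\quad a=\frac{\beta b}{8},\quad
M=\Big\lceil\frac{2K}{\beta}\Big\rceil,\quad D=1+\frac{101M}{a},\quad \delta=\frac{a^2}{101KD^K}.
\]
Choose an integer $L$ with $(1-\beta/2)^L\le\delta/8$, and then an integer $T$ with $2L^2/(bT)\le\delta/8$. Asymptotic notation refers to $\Delta\to\infty$ with these constants fixed. A quantity is \textbf{negligible} if it is $O(\Delta^{-c})$ for every fixed $c$. We identify a vertex $x$ of $G$ with its part.

\medskip\noindent\textbf{Step 1. One value on each part.}
Lower $f$ so that it sums to $\lceil(1+\varepsilon)\Delta\rceil$ on each part, and delete the vertices of value $0$. Delete the edges of $G$ that carry an empty matching. Then $|X_x|\le3\Delta$ and $\Delta(G)\le3\Delta^2$. Hence the Local Lemma lets us avoid any family of bad events of the following kind: each has negligible probability, polynomially many are attached to each part, and each is determined by independent choices made at parts within bounded distance of that part.

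Group the vertices of each part by value, and delete every group whose total value is less than $\varepsilon\Delta/(2K)$. The remaining total value $F_x$ of $X_x$ is at least $(1+\varepsilon/2)\Delta$. Independently for each $x$, choose a remaining group with probability proportional to its total value, and choose $\tau_x\in[T]$ uniformly.

Say that the chosen group has $s_x$ vertices of value $k_x$. Put $\nu(u)=1/(k_xs_x)$ on this group, and $\nu(u)=0$ on the rest of $X_x$. Then $\nu(u)\le2K/(\varepsilon\Delta)$ and $\E\nu(u)=1/F_x$. So the expected sum of $\nu$ over a neighborhood is at most $1/(1+\varepsilon/2)\le1-\varepsilon/3$.

The neighbors of a vertex lie in distinct parts. By Hoeffding's inequality and the Local Lemma, we can therefore fix the choices so that every vertex $v$ satisfies $\sum_{u\in N(v)}\nu(u)\le1-2\beta$, and has at most $2\Delta/T$ neighbors in the parts with any given value of $\tau$.

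Replace each $X_x$ by its chosen group, and write $s(u)=s_x$ for $u\in X_x$. Then $b\Delta\le s_x\le3\Delta$, and
\begin{equation}\label{LOAD}
\sum_{u\in N(v),\ f(u)\le c}\frac1{s(u)}\le(1-2\beta)c\qquad\text{for all }v\in V(H)\text{ and }c\in[K].
\end{equation}

\medskip\noindent\textbf{Step 2. Random proposals.}
There are $\rho=KT$ rounds, indexed by $[K]\times[T]$ in lexicographic order. Part $x$ acts only in round $(k_x,\tau_x)$, and proposes at most one vertex. A vertex $v\in X_x$ is \textbf{free} if fewer than $k_x$ of its neighbors were proposed in rounds before that of $x$.

Let $q(v)$ be the unconditional probability that $v$ is free, and put $\alpha(v)=\beta/\max\{\beta,q(v)\}$. These numbers are determined by the rules of the earlier rounds. Part $x$ draws $L$ independent uniform \textbf{candidates} $v_1,\dots,v_L\in X_x$, and $L$ independent uniform numbers $\xi_1,\dots,\xi_L\in[0,1]$. It proposes the first $v_i$ that is free and has $\xi_i\le\alpha(v_i)$, if there is one. Let $\omega_x$ denote the data drawn by $x$; the variables $\omega_x$ are independent.

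A part \textbf{fails} if it makes no proposal, or if its proposal is adjacent to another proposal of the same round.

\begin{lemma}\label{CONC}
Fix a part $x$, and let $Z$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item a sum $\sum_{v\in X_x}g_v$, where $g_v\in[0,1]$ is a function of the set of proposed neighbors of $v$;
\item the number of failed parts that contain a neighbor of a fixed vertex $v\in X_x$.
\end{enumerate}
Then $Z$ is determined by the data of the parts within distance $\rho+1$ of $x$ in $G$, and $\Pr(|Z-\E Z|\ge\Delta^{2/3})$ is negligible.
\end{lemma}
\begin{proof}
Call the proposal of a part, together with whether it fails, its \textbf{outcome}. By induction on the rounds, the outcome of $y$ is determined by the parts within distance $\rho$ of $y$. This gives the first assertion. Keeping the numbers $\alpha(v)$ fixed, we may ignore all parts at distance more than $\rho+1$ from $x$. Only polynomially many vertices remain.

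Let $\ell=\lceil\ln\Delta\rceil$, and call $\omega$ \textbf{good} if every vertex has at most $\ell$ neighbors that are candidates. The neighbors of a vertex are candidates independently, each with probability at most $L/(b\Delta)$. Since $(L/b)^\ell/\ell!$ is negligible, so is the probability that $\omega$ is not good.

Fix a good $\omega$. Let $\Gamma$ be the graph on the parts in which two parts are adjacent if they have adjacent candidates. Resample the data of one part $z$, and let $\Gamma'$ be the corresponding new graph. The graph $\Gamma\cup\Gamma'$ has maximum degree at most $2L(\ell+1)$. Its balls of radius $\rho$ therefore have at most
\[
J=(2L(\ell+1))^{\rho+1}=\Delta^{o(1)}
\]
vertices.

If the proposal of a part $y\neq z$ changes, then so does the proposal of a neighbor of $y$ in $\Gamma\cup\Gamma'$ from an earlier round. Whether $y$ fails is determined by its own proposal and those of its neighbors in this graph. Hence only parts within distance $\rho$ of $z$ in $\Gamma\cup\Gamma'$ can change their outcomes. Each vertex has at most one neighbor in $X_x$, so in both cases $|Z-Z^{(z)}|\le2J$.

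Next we bound the expected number of parts $z$ whose resampling changes $Z$. In case (a), let $I_0$ be the set of parts that have, under $\omega$, a candidate in $N(X_x)$. In case (b), let $I_0$ be the set of parts containing a neighbor of $v$. In either case $|I_0|\le3\Delta\ell$. Let $I_1$ be the set of parts within distance $\rho$ of $I_0$ in $\Gamma$. Let $S$ consist of $X_x$ and the candidates, under $\omega$, of the parts in $I_1$. Both $I_1$ and $S$ have size at most $\Delta^{1+o(1)}$.

Suppose that $z\notin I_1$ and that no new candidate of $z$ lies in $N(S)$. Then $z$ is at distance more than $\rho$ from $I_0$ in $\Gamma\cup\Gamma'$, so no outcome in $I_0$ changes. In case (a), moreover, no part outside $I_0$ has an old or new candidate in $N(X_x)$. Thus $Z^{(z)}=Z$. It follows that
\[
\sum_z\Pr(Z^{(z)}\ne Z\mid\omega)\le|I_1|+|N(S)|\frac{L}{b\Delta}\le\Delta^{1+o(1)}.
\]
So the variable $W$ of Theorem~\ref{MOM} is at most $\Delta^{1+o(1)}$ for good $\omega$. It is polynomially bounded for all $\omega$, and hence $\E W^m\le\Delta^{m+o(1)}$ for every fixed $m$. Theorem~\ref{MOM} and Markov's inequality give $\Pr(|Z-\E Z|\ge\Delta^{2/3})\le\Delta^{-m/3+o(1)}$. As $m$ is arbitrary, the lemma follows.
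\end{proof}

\noindent\textbf{Step 3. A nearly complete transversal.}

\begin{lemma}\label{MARG}
Every vertex $v$ is proposed with probability at most $(1+\beta)/s(v)$. Every part fails with probability at most $\delta/2$.
\end{lemma}
\begin{proof}
We prove the first assertion by induction on the rounds. Let $v\in X_x$. Vertices of earlier rounds have value at most $k_x$. By \eqref{LOAD}, the expected number of neighbors of $v$ proposed in those rounds is at most $(1+\beta)(1-2\beta)k_x\le(1-\beta)k_x$. Markov's inequality gives $q(v)\ge\beta$.

Let $g_v=\alpha(v)$ if $v$ is free, and $g_v=0$ otherwise. Put $Z=\sum_{v\in X_x}g_v$. Then $\E g_v=\beta$ and $\E Z=\beta s_x$. Conditioned on the earlier rounds, $v$ is proposed with probability
\[
\frac{g_v}{s_x}\sum_{i=0}^{L-1}\Big(1-\frac{Z}{s_x}\Big)^i,
\]
which is at most $g_v/Z$ when $Z>0$. By Lemma~\ref{CONC},
\[
\Pr(v\text{ is proposed})\le\frac{\beta}{\beta s_x-\Delta^{2/3}}+O(\Delta^{-2})\le\frac{1+\beta}{s_x}.
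\]

Similarly, $x$ makes no proposal with probability $\E(1-Z/s_x)^L\le(1-\beta/2)^L+o(1)$. The probability that a candidate of $x$ is adjacent to another candidate of the same round is at most $L\cdot\frac{2\Delta}{T}\cdot\frac{L}{b\Delta}$. The second assertion follows from the choice of $L$ and $T$.
\end{proof}

Let $A_x$ be the set of vertices in $X_x$ that, after all rounds, have fewer than $k_x$ proposed neighbors of value at most $k_x$, and at most $M$ proposed neighbors in total. By Lemma~\ref{MARG}, \eqref{LOAD} and Markov's inequality, a given vertex violates the first condition with probability at most $1-\beta$. It violates the second with probability at most $K/M\le\beta/2$. Hence $\E|A_x|\ge\beta s_x/2\ge4a\Delta$.

By Lemmas~\ref{CONC} and~\ref{MARG} and the Local Lemma, we can fix $\omega$ so that $|A_x|\ge2a\Delta$ for every $x$, and every vertex has at most $\delta\Delta$ neighbors in failed parts. Let $R$ be the set of proposals of the parts that did not fail.

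\medskip\noindent\textbf{Step 4. Repair.}
We build an independent set $Q\subseteq\bigcup_xA_x$, initially empty, in stages $c=1,\dots,K$. Along the way we delete vertices from $R$ and from the sets $A_x$. A part is \textbf{vacant} if it misses $R\cup Q$. Put $\delta_c=\delta D^{c-1}$. The following will hold at the start of stage $c$:
\begin{enumerate}[label=(\roman*)]
\item every part has at most one vertex in $R\cup Q$, and no part $x$ with $k_x<c$ is vacant;
\item every vertex has at most $\delta_c\Delta$ neighbors in vacant parts;
\item if $k_x\ge c$, then $|A_x|\ge2a\Delta-(c-1)a\Delta/K$ and $A_x\cap N(Q)=\emptyset$;
\item no vertex of $R$ has a neighbor of smaller value in $Q$.
\end{enumerate}
These conditions hold for $c=1$.

At stage $c$, let $B$ be the set of vacant parts $x$ with $k_x=c$, and let $Y=\bigcup_{x\in B}A_x$. For a vertex $v$, let $R_v$ be the set of vertices of $R$ whose part contains a neighbor of $v$. Consider the sets
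\[
Y\cap N(X_y)\quad(y\in V(G)),\qquad\qquad Y\cap N(R_v)\quad(v\in V(H)),
\]
which we call \textbf{test sets}. By (ii), each has at most $3\delta_c\Delta^2$ vertices. Each part meets only polynomially many of them. Put $t=\lceil100\delta_c\Delta/a\rceil$, so that
\[
t\le101\delta_c\Delta/a\le a\Delta/K.
\]

Apply Lemma~\ref{LLL} to the sets $A_x$, $x\in B$, each of which has at least $a\Delta$ elements. Forbid the edges of $H[Y]$ and all $t$-element subsets of test sets. For a fixed $x$, the edges contribute at most $4\delta_c/a\le\frac14$ to the sum in that lemma. Each test set contributes at most
\[
\frac{(3\delta_c\Delta^2)^t}{t!}\Big(\frac{2}{a\Delta}\Big)^t\le\Big(\frac{6e\delta_c\Delta}{at}\Big)^t\le2^{-t},
\]
which is negligible. We obtain an independent set $Q'$ with one vertex in each $A_x$, $x\in B$, and fewer than $t$ vertices in each test set.

Add $Q'$ to $Q$. Delete $N(Q')$ from every $A_y$ with $k_y>c$, and delete from $R$ all vertices of $N(Q')$ of value greater than $c$. By (iii), $Q$ remains independent. Each $A_y$ loses fewer than $t$ vertices, because a vertex of $Q'$ has at most one neighbor in $X_y$. Each $R_v$ loses fewer than $Mt$ vertices, because a vertex of $Q'$ has at most $M$ proposed neighbors. Since $\delta_c\Delta+Mt\le\delta_{c+1}\Delta$, conditions (i)--(iv) hold for $c+1$.

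After stage $K$, the set $R\cup Q$ is a transversal. Order it by increasing value. Within each value, list the vertices of $R$ by round, and then the vertices of $Q$. A vertex $v\in R$ was free, has no neighbor in $R$ from its own round, and by (iv) has no earlier neighbor in $Q$. A vertex $v\in Q$ has no neighbor in $Q$, and by the definition of $A_x$ it has fewer than $f(v)$ neighbors in $R$ of value at most $f(v)$. In both cases $v$ has fewer than $f(v)$ earlier neighbors. Thus $R\cup Q$ is strictly $f$-degenerate.
\end{proof}

\section{Sharpness}\label{sec:sharp}
The factor $1+\varepsilon$ in Theorem~\ref{MAIN2} cannot be replaced by $1$, as one of the obstructions in \cite{LWW} shows. Cover $K_{\Delta+1}$ by disjoint copies of itself, and let $f=k_j$ on the $j$th copy, where $\sum_jk_j=\Delta$. Every transversal has more than $k_j$ vertices in the $j$th copy for some $j$, and these form an $f$-core.

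For arbitrary partitions, let $p_k(\Delta)$ be the least integer such that parts of at least this size force a strictly $k$-degenerate transversal in every graph of maximum degree at most $\Delta$. Define $p(\Delta,F)$ in the same way for transversals with no subgraph isomorphic to $F$. The next bound is due to Szab\'o and Tardos. We include a proof, using the gluing operation of Haxell and Wdowinski \cite{HW}.

\begin{theorem}[Szab\'o and Tardos \cite{ST}]\label{LOWER}
If $F$ is a $k$-regular graph on $h$ vertices and $\Delta\ge k\ge1$, then $p(\Delta,F)\ge\frac{h}{h-1}\lfloor\Delta/k\rfloor$.
\end{theorem}
\begin{proof}
Let $t=\lfloor\Delta/k\rfloor$, and let $p$ be a positive integer with $(h-1)p<ht$. Obtain $F^*$ from $F$ by replacing each vertex with an independent part of size $t$, and each edge with a complete bipartite graph. Every transversal of $F^*$ contains $F$.

Start with $F^*$. Whenever some part has $u<p$ vertices, add a new copy of $F^*$ and dissolve that part, distributing its vertices among the $h$ new parts. Every transversal still contains $F$, since it includes a transversal of either the new copy or the previous graph.

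The \textbf{deficiency} of a part $P$ is $\max\{0,p-|P|\}$. We can distribute the vertices so that the new parts have total deficiency $\max\{0,hp-ht-u\}$, which is less than $p-u$. Hence the total deficiency decreases, and eventually all parts have at least $p$ vertices.
\end{proof}

Taking $F=K_{k+1}$ and using Theorem~\ref{MAIN1}, we obtain the following bounds.

\begin{theorem}\label{PK}
For all $\Delta\ge k\ge1$,
\[
\frac{k+1}{k}\Big\lfloor\frac{\Delta}{k}\Big\rfloor\le p_k(\Delta)\le\Big\lceil\frac{\Delta}{\varphi(k)}\Big\rceil\le\Big\lceil\frac{\Delta}{k-\ln(k+1)}\Big\rceil.
\]
In particular, $p_k(tk)=t+1$ for every positive integer $t$ with $t+1\le k/\ln(k+1)$.
\end{theorem}

\section{Applications}\label{sec:app}
We begin with the case $f=2$ of Theorem~\ref{MAIN1}.

\begin{theorem}\label{FOREST}
If $H$ has maximum degree at most $\Delta$, where $\Delta\geq1$, and every part has at least $6\Delta/7$ vertices, then some transversal induces a forest.
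\end{theorem}

To our knowledge, this is the first improvement of the leading constant in the bound of \cite{HST}. It also separates simple graphs from multigraphs. For even $\Delta$, apply Theorem~\ref{LOWER} with $F=K_2$ and maximum degree $\Delta/2$, and double every edge. The resulting multigraph has parts of size at least $\Delta-1$ and no acyclic transversal.

A strictly $k$-degenerate graph has no $k$-regular subgraph. So Theorems~\ref{LOWER} and~\ref{PK} determine the threshold of Szab\'o and Tardos asymptotically for every regular graph of large degree, regardless of its order.

\begin{theorem}
For every $k$-regular graph $F$ and all $\Delta\ge k\ge1$,
\[
\frac{\Delta}{k}<p(\Delta,F)\le\Big\lceil\frac{\Delta}{k-\ln(k+1)}\Big\rceil.
\]
\end{theorem}

Together, the two main results strengthen Theorem~\ref{LOH} uniformly in $k$.

\begin{theorem}\label{UNIFORM}
For every $\varepsilon>0$ there is $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and all $k\ge1$. Every cover with maximum degree at most $\Delta$ and parts of size at least $(1+\varepsilon)\Delta/k$ has a $(k-1)$-degenerate transversal.
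\end{theorem}
\begin{proof}
Choose $K$ so that $(1+\varepsilon)\varphi(k)\ge k$ for all $k>K$. Use Theorem~\ref{MAIN1} for $k>K$ and Theorem~\ref{MAIN2} for $k\le K$.
\end{proof}

A list assignment $L$ has \textbf{color-degree} at most $\Delta$ if, for each vertex $x$ and each $c\in L(x)$, at most $\Delta$ neighbors of $x$ have $c$ in their lists. Matching equal colors gives a cover of maximum degree at most $\Delta$. The case $k=2$ of Theorem~\ref{UNIFORM} is thus a Reed--Sudakov theorem for list vertex arboricity.

\begin{theorem}
If $L$ has color-degree at most $\Delta$, then lists of size $(\frac12+o(1))\Delta$ suffice for a coloring from $L$ in which every color class induces a forest.
\end{theorem}

The graph $K_{\Delta+1}$ with identical lists shows that the constant $\frac12$ is best possible.

\section{Open discussions}\label{sec:open}
\subsection{Problem 1}
We have not determined the leading constant of $p_k(\Delta)$ for any fixed $k\ge2$. For forests it lies between $\frac34$ and $\frac67$. We expect the lower bound in Theorem~\ref{PK} to be the truth.

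\begin{conjecture}
For every fixed $k$, we have $p_k(\Delta)=\big(\frac{k+1}{k^2}+o(1)\big)\Delta$.
\end{conjecture}

\subsection{Problem 2}
In a cover, total value $(1+\varepsilon)\Delta$ on each part suffices when all values are bounded, by Theorem~\ref{MAIN2}. It also suffices when all nonzero values are large in terms of $\varepsilon$, by Theorem~\ref{MAIN1}. For arbitrary mixtures of values, Theorem~\ref{MAIN1} gives the sufficient total $2\Delta$, since $\varphi(k)\ge k/2$.

\begin{conjecture}
Theorem~\ref{MAIN2} holds with $\Delta_0$ depending only on $\varepsilon$, and with no upper bound on $f$.
\end{conjecture}

\end{document}
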